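\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{xrem}{Remark}
\newtheorem*{xclaim}{Claim}

\numberwithin{equation}{section}

\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Perfect images of meta--Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is {\em meta--Lindel\"of} if each of its open covers has a point--countable open refinement. A continuous surjection is {\em perfect} if it is closed and has compact fibers. A cardinal $\kappa$ has the {\em free subset property} if every algebra on $\kappa$ with countably many finitary operations has an infinite free subset.

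We settle the problem of whether perfect images of meta--Lindel\"of spaces are meta--Lindel\"of: they are if and only if no cardinal has the free subset property. The same holds for $\sigma$--metacompactness. Both properties are therefore invariant under perfect mappings in some models of ZFC, and for each of them the failure of invariance is equiconsistent with an $\omega$--Erd\H{o}s cardinal. From a cardinal with the free subset property we construct a zero--dimensional screenable space with a perfect image which is not even $\delta\theta$--refinable. The construction can be described in terms of a one--point paracompact extension of a locally paracompact space. The least size of an open cover witnessing a failure of invariance is exactly the least cardinal with the free subset property. We end with some applications and two questions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

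Let $\mathcal P$ be a topological property. We say that $\mathcal P$ is {\em invariant under perfect mappings} if it passes from $X$ to $Y$ whenever there is a perfect mapping of $X$ onto $Y$. Many covering properties have this invariance. Paracompactness \cite{Mi}, metacompactness \cite{Wo}, subparacompactness \cite{Bu1} and $\theta$--refinability \cite{J} are even preserved by closed mappings. On the other hand, orthocompactness is not preserved by perfect mappings \cite{Bu3}. Our subject is the following chain of properties, each of which implies the next. A space $X$ is
\begin{itemize}
\item {\em screenable} if every open cover of $X$ has a $\sigma$--disjoint open refinement;
\item {\em $\sigma$--metacompact} if every open cover of $X$ has a $\sigma$--point--finite open refinement;
\item {\em meta--Lindel\"of} if every open cover of $X$ has a point--countable open refinement;
\item {\em $\delta\theta$--refinable} if every open cover of $X$ has a {\em $\delta\theta$--sequence}, that is, open refinements $\mathscr V_0,\mathscr V_1,\ldots$ such that each point of $X$ lies in only countably many members of some $\mathscr V_i$.
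\end{itemize}

It is an old problem whether the meta--Lindel\"of property is invariant under perfect mappings, and the same question arises for its two neighbors in the list. See D.K. Burke's surveys \cite{Bu2} and \cite{Bu4} for the preservation theory of covering properties. We know of no earlier solution, not even a consistent one. The closest positive results are V.V. Filippov's theorem that perfect mappings preserve point--countable bases \cite{F} and its extensions by Burke and E. Michael \cite{BM}. Their arguments use first countability or countable tightness.

We show that the answer is determined by a combinatorial property of cardinals. Write $\Fr(\kappa)$ if every algebra on $\kappa$ has an infinite free subset (Definition \ref{algebra}). We prove that
\begin{quote}
{\em the meta--Lindel\"of property is invariant under perfect mappings if and only if $\Fr(\kappa)$ fails for every infinite cardinal $\kappa$,}
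\end{quote}
and likewise for $\sigma$--metacompactness. In particular, the answer is positive if $V=L$ and there is no inaccessible cardinal, and it is negative if there is an $\omega$--Erd\H{o}s cardinal. In the latter case $\delta\theta$--refinability is not invariant either.

Our counterexample has a parallel in M.R. Koushesh's theory of extensions with compact remainder \cite{Kou}, which builds on work of S. Mr\'owka \cite{Mr}. In that theory a locally--$\mathcal P$ space acquires $\mathcal P$ through the addition of a single point, and smaller extensions arise from larger ones by contracting compact subsets of the remainder. Invariance of $\mathcal P$ under perfect mappings is a standing hypothesis there, and the properties listed above are not among those admitted as $\mathcal P$ in \cite[Example 2.16]{Kou}. Our example can be described by two similar operations on a power of a space. The added point restores the covering property in each coordinate, and a compact factor records in which coordinates it is to be used. Contracting that factor destroys the property.

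Section 2 contains what we need about free sets. Section 3 proves the positive half of the result. Section 4 gives the construction and the main theorem (Theorem \ref{main}). Section 5 derives the independence results and treats two related matters, and Section 6 poses two questions.

We close this section by fixing terminology; for undefined terms see \cite{E}. Spaces are Hausdorff, mappings between spaces are continuous, perfect mappings are surjective, and refinements are covers. Finite sets count as countable. An ordinal is the set of smaller ordinals, and $\kappa$ always denotes an infinite cardinal. If $f:X\rightarrow Y$ is a closed surjection and $O\subseteq X$ is open, then
\[f^{\#}[O]=\big\{y\in Y:f^{-1}(y)\subseteq O\big\}=Y\setminus f[X\setminus O]\]
is open in $Y$. An indexed family $\{V_\alpha:\alpha<\kappa\}$ is point--countable (point--finite) if each point lies in $V_\alpha$ for only countably (finitely) many indices $\alpha$.

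Let $\{W_\alpha:\alpha<\kappa\}$ be an open cover of a meta--Lindel\"of space. Assign to each member of a point--countable open refinement an $\alpha$ such that $W_\alpha$ contains it, and unite the members with the same $\alpha$. This gives a point--countable open cover $\{V_\alpha:\alpha<\kappa\}$ with $V_\alpha\subseteq W_\alpha$, which we call a {\em precise} refinement. If the space is $\sigma$--metacompact, the same procedure gives $V_\alpha=\bigcup_{j<\omega}V_{\alpha,j}$, where $\{V_{\alpha,j}:\alpha<\kappa\}$ is a point--finite family of open sets for each $j$. We then say that the precise refinement is {\em layered}.

\section{Free sets and chains of subalgebras}

Here we recall the free subset property and put its negation into the form in which it will be applied.

\begin{definition}\label{algebra}
An {\em algebra} on a set $A$ is a countable collection of finitary operations on $A$; constants are allowed. A {\em subalgebra} is a subset of $A$, possibly empty, which is closed under the operations. The smallest subalgebra containing $S\subseteq A$ is denoted by $\gen S$.

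A set $S\subseteq A$ is {\em free} if $s\notin\gen{S\setminus\{s\}}$ for each $s\in S$. The cardinal $\kappa$ has the {\em free subset property}, written $\Fr(\kappa)$, if every algebra on $\kappa$ has an infinite free subset. An algebra is {\em Artinian} if it has no infinite strictly decreasing sequence of subalgebras.
\end{definition}

The set $\gen S$ is countable when $S$ is, and it is the union of the sets $\gen G$ with $G\subseteq S$ finite. Suppose that a countable set $h(G)\subseteq A$ is given for every finite $G\subseteq A$. Then there is an algebra on $A$ in which $h(G)\subseteq\gen G$ for all such $G$: use operations which enumerate $h(\{a_1,\ldots,a_k\})$ as functions of $a_1,\ldots,a_k$. We use these facts without further mention.

The property $\Fr(\kappa)$ is usually written $\Fr_\omega(\kappa,\omega)$. Recall that $\kappa\rightarrow(\omega)^{<\omega}_2$ means that every $2$--coloring of the finite subsets of $\kappa$ admits an infinite set on whose finite subsets the color depends only on the size. The least such $\kappa$, if there is one, is the {\em $\omega$--Erd\H{o}s cardinal}; it is inaccessible. The next three results are needed only in Section 5.

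\begin{theorem}[Kuratowski \cite{Ku}]\label{kur}
$\Fr(\aleph_n)$ fails for every $n<\omega$.
\end{theorem}

\begin{theorem}[see Devlin \cite{De}, and Devlin and Paris \cite{DP}]\label{dp}
If $\kappa\rightarrow(\omega)^{<\omega}_2$, then $\Fr(\kappa)$. If $V=L$, the converse also holds.
\end{theorem}

\begin{theorem}[Koepke \cite{Koe}]\label{koe}
$\Fr(\aleph_\omega)$ is equiconsistent with the existence of a measurable cardinal.
\end{theorem}

The connection between free sets and decreasing chains of subalgebras is familiar in set theory (compare \cite{De} and \cite{Sh}). We claim no originality for the following lemma, but we include a proof.

\begin{lemma}\label{artin}
Suppose that $\Fr(\kappa)$ fails. Then every algebra on $\kappa$ can be made Artinian by adding countably many operations.
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be an algebra on $\kappa$, and let $\mathfrak B$ be an algebra on $\kappa$ with no infinite free subset. In this proof $\gen{\cdot}$ refers to $\mathfrak B$. For $\alpha<\kappa$ and finite $G\subseteq\kappa$ choose a finite set $P(\alpha,G)\subseteq\alpha$ such that
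\[\alpha\in\gen{P(\alpha,G)\cup G}\]
if there is such a set, and put $P(\alpha,G)=\emptyset$ otherwise. Let $\mathfrak C$ consist of the operations of $\mathfrak A$ and $\mathfrak B$, together with countably many operations which ensure that every subalgebra containing $G\cup\{\alpha\}$ contains $P(\alpha,G)$.

Suppose that $H_0\supsetneq H_1\supsetneq\cdots$ are subalgebras of $\mathfrak C$, and let $\alpha_n=\min(H_n\setminus H_{n+1})$. These ordinals are distinct, so $n\mapsto\alpha_n$ is increasing on some infinite $S\subseteq\omega$. The set $\{\alpha_n:n\in S\}$ is not free in $\mathfrak B$. Hence for some $n\in S$ we have $\alpha_n\in\gen{P\cup G}$ with finite sets
\[P\subseteq\{\alpha_m:m\in S,\ m<n\}\subseteq\alpha_n\quad\mbox{and}\quad G\subseteq\{\alpha_m:m>n\}\subseteq H_{n+1}.\]
Put $P'=P(\alpha_n,G)$, so that $\alpha_n\in\gen{P'\cup G}$. Since $G\cup\{\alpha_n\}\subseteq H_n$, we have $P'\subseteq H_n\cap\alpha_n$. By the minimality of $\alpha_n$ it follows that $P'\subseteq H_{n+1}$. Therefore $\alpha_n\in H_{n+1}$, a contradiction.
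\end{proof}

\section{Perfect images in the absence of free sets}

The model for this section is the following classical result.

\begin{theorem}[Michael \cite{Mi} and Worrell \cite{Wo}]
Closed images of paracompact spaces are paracompact, and closed images of metacompact spaces are metacompact.
\end{theorem}

From the proofs of this theorem we borrow the device of a sequence of covers of the domain, each constructed from its predecessor by means of the mapping. We use it to attach a countable set of indices to each point of the domain, in such a way that any finitely many points of a fiber share a suitable index. Lemma \ref{artin} then takes us from finitely many points to the whole fiber.

\begin{lemma}\label{tower}
Let $X$ be meta--Lindel\"of, let $f:X\rightarrow Y$ be a closed surjection and let $\{U_\alpha:\alpha<\kappa\}$ be an open cover of $Y$. Assume one of the following:
\begin{itemize}
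\item[\rm(a)] The fibers of $f$ are compact.
\item[\rm(b)] The fibers of $f$ are Lindel\"of and $\kappa^{\aleph_0}=\kappa$.
\end{itemize}
Then there are point--countable open covers $\{V^n_\alpha:\alpha<\kappa\}$ of $X$, for $n<\omega$, and an algebra $\mathfrak A$ on $\kappa$ with the following property. Put
\[S(x)=\{\alpha<\kappa:x\in V^n_\alpha\mbox{ for some }n<\omega\}.\]
Whenever $y\in Y$ and $x_0,\ldots,x_r\in f^{-1}(y)$, there is an
\[\alpha\in\gen{S(x_0)}\cap\cdots\cap\gen{S(x_r)}\]
with $y\in U_\alpha$. If $X$ is $\sigma$--metacompact, the covers can be taken layered.
\end{lemma}

\begin{proof}
Let $\{F_\alpha:\alpha<\kappa\}$ list the finite subsets of $\kappa$ in case (a), and the countable subsets of $\kappa$ in case (b). Let $\mathfrak A$ be an algebra in which $F_\alpha\subseteq\gen{\{\alpha\}}$ for every $\alpha$.

Let $\{V^0_\alpha:\alpha<\kappa\}$ be a precise refinement of $\{f^{-1}[U_\alpha]:\alpha<\kappa\}$. Given the $n$th cover, the open sets
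\[W^n_\alpha=f^{\#}\Big[\bigcup\{V^n_\beta:\beta\in F_\alpha\}\Big]\qquad(\alpha<\kappa)\]
cover $Y$, by (a) or (b). Let $\{V^{n+1}_\alpha:\alpha<\kappa\}$ be a precise refinement of $\{f^{-1}[W^n_\alpha]:\alpha<\kappa\}$. If $X$ is $\sigma$--metacompact, choose all these refinements layered. By construction,
\begin{equation}\label{step}
V^{n+1}_\alpha\cap f^{-1}(y)\neq\emptyset\quad\mbox{implies}\quad f^{-1}(y)\subseteq\bigcup\{V^n_\beta:\beta\in F_\alpha\}.
\end{equation}

Let $x_0,\ldots,x_r\in f^{-1}(y)$. Choose $\alpha_r$ with $x_r\in V^r_{\alpha_r}$. Using (\ref{step}), choose successively for $n=r-1,\ldots,0$ an index $\alpha_n\in F_{\alpha_{n+1}}$ with $x_n\in V^n_{\alpha_n}$. Then
\[\alpha_0\in\gen{\{\alpha_n\}}\subseteq\gen{S(x_n)}\]
for each $n\leq r$, and $y=f(x_0)\in U_{\alpha_0}$.
\end{proof}

\begin{theorem}\label{positive}
Suppose that $\Fr(\kappa)$ fails. Let $f:X\rightarrow Y$ be a closed surjection and let $\mathscr U$ be an open cover of $Y$ of cardinality at most $\kappa$.
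\begin{itemize}
\item[\rm(1)] If $X$ is meta--Lindel\"of and {\rm(a)} or {\rm(b)} of Lemma \ref{tower} holds, then $\mathscr U$ has a point--countable open refinement.
\item[\rm(2)] If $X$ is $\sigma$--metacompact and $f$ is perfect, then $\mathscr U$ has a $\sigma$--point--finite open refinement.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mathscr U=\{U_\alpha:\alpha<\kappa\}$, with repetitions if necessary, and apply Lemma \ref{tower}. By Lemma \ref{artin} we may assume that $\mathfrak A$ is Artinian, since adding operations only enlarges the sets $\gen{S(x)}$. Define
\[H(x)=\gen{S(x)}\quad\mbox{and}\quad O_\alpha=\{x\in X:\alpha\in H(x)\}.\]
Each $H(x)$ is countable, so $\{O_\alpha:\alpha<\kappa\}$ is point--countable. Each $O_\alpha$ is open. Indeed, if $x\in O_\alpha$ then $\alpha\in\gen G$ for some finite $G\subseteq S(x)$, and $G\subseteq S(x')$ for all $x'$ in a neighborhood of $x$.

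\begin{xclaim}
For every $y\in Y$ there is an $\alpha<\kappa$ with $y\in U_\alpha$ and $f^{-1}(y)\subseteq O_\alpha$.
\end{xclaim}

\noindent{\em Proof of the claim.} Consider the subalgebras $H(x_0)\cap\cdots\cap H(x_r)$, where $r<\omega$ and $x_0,\ldots,x_r\in f^{-1}(y)$. As $\mathfrak A$ is Artinian, one of them, say $H$, is minimal. By minimality $H\cap H(x)=H$ for every $x\in f^{-1}(y)$. By Lemma \ref{tower} there is an $\alpha\in H$ with $y\in U_\alpha$. This $\alpha$ is as required.

\medskip

(1). By the claim the sets $U_\alpha\cap f^{\#}[O_\alpha]$ form an open refinement of $\mathscr U$. If $f(x)$ lies in the set with index $\alpha$, then $\alpha\in H(x)$. Since $f$ is surjective, the refinement is point--countable.

(2). Now the covers are layered, say $V^n_\alpha=\bigcup_{j<\omega}V^n_{\alpha,j}$. List the operations of $\mathfrak A$ as $u_0,u_1,\ldots$. For $m<\omega$ the set
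\[S_m(x)=\{\alpha<\kappa:x\in V^n_{\alpha,j}\mbox{ for some }n,j\leq m\}\]
is finite. Let $H_m(x)$ be obtained from $S_m(x)$ by adjoining, $m$ times in succession, all values of $u_0,\ldots,u_m$ on the elements obtained so far. The sets $H_m(x)$ are finite, increase with $m$ and have union $H(x)$.

Put $O_{\alpha,m}=\{x\in X:\alpha\in H_m(x)\}$. This set is open, because $S_m(x)\subseteq S_m(x')$ for all $x'$ near $x$. For fixed $m$ the family $\{O_{\alpha,m}:\alpha<\kappa\}$ is point--finite. For fixed $\alpha$ the sets $O_{\alpha,m}$ increase to $O_\alpha$, so a compact fiber contained in $O_\alpha$ is contained in some $O_{\alpha,m}$. By the claim, the sets $U_\alpha\cap f^{\#}[O_{\alpha,m}]$ form an open refinement of $\mathscr U$, and those with a fixed $m$ form a point--finite family.
\end{proof}

\begin{xrem}
If the fibers of $f$ are finite, the claim follows directly from Lemma \ref{tower}. Thus finite--to--one closed mappings preserve both properties in ZFC. We shall see that this cannot be extended to fibers which are convergent sequences.
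\end{xrem}

\section{Extensions obtained from free sets}

An {\em extension} of a space is a space which contains it as a dense subspace. A space is {\em locally--$\mathcal P$} if each point has an open neighborhood whose closure has $\mathcal P$. In \cite{Kou} a property $\mathcal P$ is called {\em compactness--like} if it is inherited by clopen subspaces, preserved by finite topological sums, invariant and inverse invariant under perfect mappings, and subject to Mr\'owka's condition (W). The last condition says that a Tychonoff space has $\mathcal P$ provided that some point has an open base all of whose members have complements with $\mathcal P$. Paracompactness is an example.

\begin{theorem}[Koushesh {\cite[Theorem 5.9]{Kou}}]
Let $\mathcal P$ be compactness--like. A Tychonoff space without $\mathcal P$ has a one--point Tychonoff extension with $\mathcal P$ exactly when it is locally--$\mathcal P$.
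\end{theorem}

Our construction can be described in terms of one explicit extension of this kind. It is obtained by isolating points of a Cantor cube, as in R.H. Bing's Example G \cite{Bi}.

\begin{example}\label{block}
Let $\kappa$ be uncountable. Identify the Cantor cube $2^\kappa$ with the set of subsets of $\kappa$, and let $Z^*$ be the space obtained by isolating every subset with at least two elements. The non--isolated points of $Z^*$ form a compact set, so $Z^*$ is paracompact. It is a one--point extension of the locally paracompact space $Z=Z^*\setminus\{\emptyset\}$.

However, $Z$ is not meta--Lindel\"of. To see this, take an open refinement of the cover by the sets $\{z:\alpha\in z\}$, where $\alpha<\kappa$, and let $V_\alpha$ be a member containing the point $\{\alpha\}$. The sets $V_\alpha$ are distinct, and there are finite sets $E_\alpha\subseteq\kappa\setminus\{\alpha\}$ such that $V_\alpha$ contains every $z$ with $\alpha\in z$ and $z\cap E_\alpha=\emptyset$. The $\Delta$--system lemma yields an uncountable $z$ which misses $E_\alpha$ for all $\alpha\in z$. This $z$ lies in uncountably many $V_\alpha$.
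\end{example}

The space $Y$ defined next is a subspace of a countable power of $Z^*$, except that some further points are isolated. It is chosen so that certain coordinates of a non--isolated point can be replaced by the added point $\emptyset$ without leaving the space.

\begin{notation}\label{spaces}
Fix $\kappa$, and let $J$ be either $\{0\}$ or $\omega$. Put $N=J\times\omega$, and call $N_i=\{i\}\times\omega$ the {\em $i$th column}. For $z\subseteq N\times\kappa$ and $p\in N$ write
\[z(p)=\{\alpha<\kappa:(p,\alpha)\in z\}\quad\mbox{and}\quad\dom z=\{p\in N:z(p)\neq\emptyset\}.\]
Let $C$ be the compact metrizable space $(\omega+1)^J$. For $t\in C$ put
\[\Gamma(t)=\big\{(i,t(i)):i\in J\mbox{ and }t(i)<\omega\big\}\subseteq N.\]
This set meets each column in at most one point. We define two disjoint families of subsets of $N\times\kappa$.
\begin{itemize}
\item $B$ consists of all $b$ such that $|b(p)|\leq1$ for every $p\in N$, and $\dom b$ has infinite intersection with at least one column.
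\item $I$ consists of all $z$ such that $\{p\in N:|z(p)|\geq2\}=\Gamma(t)$ for some $t\in\omega^J$. This $t$ is unique and is denoted by $g(z)$.
\end{itemize}
Let $Y=B\cup I$. For finite $F,E\subseteq N\times\kappa$ put
\[[F,E]=\{z\in Y:F\subseteq z\mbox{ and }E\cap z=\emptyset\}\quad\mbox{and}\quad[F]=[F,\emptyset].\]
Give $Y$ the topology with a base consisting of the sets $[F,E]$ and the singletons $\{z\}$ with $z\in I$. Finally, let
\[X=(B\times C)\cup\big\{(z,g(z)):z\in I\big\}\]
as a subspace of $Y\times C$, and let $f:X\rightarrow Y$ be the projection.
\end{notation}

\begin{lemma}\label{perfect}
The spaces $X$ and $Y$ are zero--dimensional and Hausdorff. The mapping $f$ is perfect, and each fiber is a single point or a copy of $C$.
\end{lemma}

\begin{proof}
The basic sets of $Y$ are clopen and separate points. This gives the first assertion, since $C$ is zero--dimensional. The complement of $X$ in $Y\times C$ is the union of the open sets $\{z\}\times(C\setminus\{g(z)\})$ with $z\in I$. So $f$ is the restriction to a closed subspace of a projection along a compact factor, and hence it is closed. The description of the fibers is immediate.
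\end{proof}

\begin{xrem}
Identify $z\in I$ with $(z,g(z))$. Then both $X$ and $Y$ are extensions of the discrete space $I$, and $Y$ arises from $X$ by contracting the compact subsets $\{b\}\times C$ of the remainder to points.
\end{xrem}

The next lemma is a parametrized form of the passage from $Z$ to $Z^*$, and it needs no hypothesis on $\kappa$. The part of the proof which deals with the sets $E$ is related to N.N. Yakovlev's work on covering properties of subspaces of Corson compacta \cite{Y}.

\begin{lemma}\label{screen}
The space $X$ is screenable.
\end{lemma}

\begin{proof}
Let $\mathscr U$ be an open cover of $X$ and let $\mathscr K$ be a countable open base for $C$. Consider triples $(D,F,K)$, where $D\subseteq N$ and $F\subseteq D\times\kappa$ are finite and $K\in\mathscr K$. Call such a triple {\em admissible} if there is a finite $E\subseteq(D\times\kappa)\setminus F$ such that $X\cap([F,E]\times K)$ is contained in a member of $\mathscr U$. For each admissible triple fix one such set $E(D,F,K)$, and put
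\[W(D,F,K)=X\cap\big([F,E(D,F,K)]\times K\big).\]
Only countably many triples have a given middle term. Hence there is an algebra on the set $N\times\kappa$ in which
\begin{equation}\label{closed}
E(D,F,K)\subseteq\gen F
\end{equation}
for every admissible triple.

For finite $G\subseteq N\times\kappa$ let $\{W(G,j):j<\omega\}$ list the empty set together with the countably many sets $W(D,F,K)$ for which $F\subseteq\gen G$. For finite $P\subseteq N$ the set
\[C_P=\{t\in C:\Gamma(t)\cap P=\emptyset\}\]
is open in $C$. For $j<\omega$ define
\[\mathscr V_{P,j}=\big\{W(G,j)\cap([G]\times C_P):G\mbox{ is a function from }P\mbox{ to }\kappa\big\}.\]
These are countably many families of open subsets of $X$, and each of their members is contained in a member of $\mathscr U$.

\begin{xclaim}
Each $\mathscr V_{P,j}$ is pairwise disjoint.
\end{xclaim}

\noindent{\em Proof of the claim.} Suppose that $(z,t)\in X$ lies in the members corresponding to distinct functions $G$ and $G'$. Then $G\cup G'\subseteq z$, so $|z(p)|\geq2$ for some $p\in P$. Therefore $z\in I$, $t=g(z)$ and $p\in\Gamma(t)$. This contradicts $t\in C_P$.

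\begin{xclaim}
The families $\mathscr V_{P,j}$ together cover $B\times C$.
\end{xclaim}

\noindent{\em Proof of the claim.} Let $(b,t)\in B\times C$. Replace the coordinates of $b$ in $\Gamma(t)$ by $\emptyset$; that is, put
\[b_0=b\setminus\big(\Gamma(t)\times\kappa\big).\]
At most one point of each column is removed from $\dom b$, so $b_0\in B$. Let $M=\gen{b_0}$ and $b_1=b\cap M$. Since $b_0\subseteq b_1\subseteq b$, we also have $b_1\in B$.

Choose a neighborhood $X\cap([F',E']\times K)$ of $(b_1,t)$, with $K\in\mathscr K$, which is contained in a member of $\mathscr U$. Put
\[D=\dom(F'\cup E')\quad\mbox{and}\quad F=b_1\cap(D\times\kappa).\]
Then $F$ is finite, $F'\subseteq F$ and $E'\subseteq(D\times\kappa)\setminus F$. Hence $(D,F,K)$ is admissible. Let $E=E(D,F,K)$. As $F\subseteq M$, (\ref{closed}) gives $E\subseteq M$, and so
\[b\cap E\subseteq b\cap M\cap(D\times\kappa)=F.\]
But $E\cap F=\emptyset$, so $b\cap E=\emptyset$. Since $F\subseteq b$, it follows that $(b,t)\in W(D,F,K)$.

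Finally, choose a finite $G\subseteq b_0$ with $F\subseteq\gen G$. Then $W(D,F,K)=W(G,j)$ for some $j$. The set $G$ is a function with domain $P=\dom G$, and $P$ misses $\Gamma(t)$. Thus $(b,t)\in W(G,j)\cap([G]\times C_P)$, which is a member of $\mathscr V_{P,j}$.

\medskip

The points of $X$ outside $B\times C$ are isolated. Their singletons form one more disjoint family, and we obtain a $\sigma$--disjoint open refinement of $\mathscr U$.
\end{proof}

Every point of $Y$ is a non--empty set. Hence
\[\mathscr G=\big\{[\{s\}]:s\in N\times\kappa\big\}\]
is an open cover of $Y$ of cardinality $\kappa$.

\begin{lemma}\label{bad}
Suppose that $\Fr(\kappa)$ holds. For each $i\in J$ let $\mathscr V_i$ be an open refinement of $\mathscr G$. Then some $z\in I$ lies in uncountably many members of $\mathscr V_i$ for every $i\in J$.
\end{lemma}

\begin{proof}
For each $V\in\mathscr V_i$ fix $s_i(V)\in N\times\kappa$ with $V\subseteq[\{s_i(V)\}]$.

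Consider pairs $(p,G)$, where $p\in N_i$ for some $i\in J$ and $G$ is a function from a finite subset of $N_i\setminus\{p\}$ to $\kappa$. Let $A(p,G)$ be the set of all $\alpha<\kappa$ for which there are $V\in\mathscr V_i$ and a finite $E\subseteq N\times\kappa$ with
\begin{equation}\label{witness}
s_i(V)=(p,\alpha),\qquad E\cap\big(G\cup\{(p,\alpha)\}\big)=\emptyset,\qquad\big[G\cup\{(p,\alpha)\},E\big]\subseteq V.
\end{equation}
For $\alpha\in A(p,G)$ fix such sets $V(p,G,\alpha)$ and $E(p,G,\alpha)$. Define a countable set $c(p,G)\subseteq\kappa$ as follows.
\begin{description}
\item[{\sc Case 1.}] $A(p,G)$ is countable. Put $c(p,G)=A(p,G)$.
\item[{\sc Case 2.}] $A(p,G)$ is uncountable. By the $\Delta$--system lemma choose an uncountable $A'(p,G)\subseteq A(p,G)$ and a finite set $R(p,G)$ such that
\[E(p,G,\alpha)\cap E(p,G,\alpha')=R(p,G)\]
for all distinct $\alpha,\alpha'\in A'(p,G)$. Let $c(p,G)$ be the projection of $R(p,G)$ to $\kappa$.
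\end{description}
For a given finite subset of $\kappa$, only countably many pairs $(p,G)$ have that set as $\ran G$. So there is an algebra on $\kappa$ in which $c(p,G)\subseteq\gen{\ran G}$ for all pairs. By $\Fr(\kappa)$ this algebra has a free subset $\{\gamma_p:p\in N\}$, where the ordinals $\gamma_p$ are distinct.

Let $i\in J$. The set $b_i=\{(p,\gamma_p):p\in N_i\}$ belongs to $B$, and so lies in some $V\in\mathscr V_i$. Then $s_i(V)\in b_i$, say $s_i(V)=(p_i,\gamma_{p_i})$ with $p_i\in N_i$. Choose $F$ and $E$ with $b_i\in[F,E]\subseteq V$. Enlarging $F$, we may assume that $s_i(V)\in F$. Put $G_i=F\setminus\{s_i(V)\}$. Then $V$ and $E$ witness that $\gamma_{p_i}\in A(p_i,G_i)$. By freeness,
\begin{equation}\label{free}
\gamma_p\notin c(p_i,G_i)\quad\mbox{for every }p\in N\setminus\dom G_i.
\end{equation}
Taking $p=p_i$ shows that Case 2 holds for $(p_i,G_i)$. Write $R_i=R(p_i,G_i)$. For $k\neq i$ the elements of $G_k$ have the form $(p,\gamma_p)$ with $p\in N_k$, so $R_i\cap G_k=\emptyset$ by (\ref{free}). Also $R_i\cap G_i=\emptyset$ by (\ref{witness}). Thus, with $G^*=\bigcup_{k\in J}G_k$,
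\begin{equation}\label{root}
R_i\cap G^*=\emptyset\quad\mbox{for every }i\in J.
\end{equation}

Order $\omega_1\times J$ lexicographically, so that each element has countably many predecessors. By recursion choose $\alpha_{\xi,i}\in A'(p_i,G_i)$ for $(\xi,i)\in\omega_1\times J$ so that, with
\[s_{\xi,i}=(p_i,\alpha_{\xi,i})\quad\mbox{and}\quad E_{\xi,i}=E(p_i,G_i,\alpha_{\xi,i}),\]
the following hold:
\begin{itemize}
\item[(i)] $s_{\xi,i}$ differs from all earlier $s_{\eta,k}$, lies in no earlier $E_{\eta,k}$, and lies in no $R_k$ with $k\in J$.
\item[(ii)] $E_{\xi,i}\setminus R_i$ misses $G^*$ and contains no earlier $s_{\eta,k}$.
\end{itemize}
Condition (i) excludes only countably many elements of the uncountable set $A'(p_i,G_i)$. So does (ii), because the sets $E(p_i,G_i,\alpha)\setminus R_i$ with $\alpha\in A'(p_i,G_i)$ are pairwise disjoint. The recursion can therefore be carried out. Define
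\[z=G^*\cup\big\{s_{\xi,i}:(\xi,i)\in\omega_1\times J\big\}.\]
The set $z(p_i)$ is uncountable for each $i\in J$, and $|z(p)|\leq1$ for every other $p\in N$. Hence $z\in I$.

We check that $z\cap E_{\xi,i}=\emptyset$. The set $R_i$ misses $z$ by (\ref{root}) and (i). The set $E_{\xi,i}\setminus R_i$ misses $G^*$ and the earlier $s_{\eta,k}$ by (ii). It misses $s_{\xi,i}$ by (\ref{witness}), and the later $s_{\eta,k}$ by (i). Consequently
\[z\in\big[G_i\cup\{s_{\xi,i}\},E_{\xi,i}\big]\subseteq V(p_i,G_i,\alpha_{\xi,i})\]
for all $\xi<\omega_1$ and $i\in J$. For fixed $i$ these members of $\mathscr V_i$ are distinct, since $s_i$ takes the distinct values $s_{\xi,i}$ on them.
\end{proof}

We can now prove the main theorem. In its statement $X$, $Y$ and $f$ are again arbitrary.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal. In {\rm(2)--(5)} let $f:X\rightarrow Y$ range over all perfect mappings, and let $\mathscr U$ range over the open covers of $Y$ of cardinality at most $\kappa$. The following statements are equivalent:
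\begin{itemize}
\item[\rm(1)] $\Fr(\kappa)$ fails.
\item[\rm(2)] If $X$ is meta--Lindel\"of, then $\mathscr U$ has a point--countable open refinement.
\item[\rm(3)] If $X$ is $\sigma$--metacompact, then $\mathscr U$ has a $\sigma$--point--finite open refinement.
\item[\rm(4)] If $X$ is zero--dimensional and screenable, and each fiber of $f$ is a point or a copy of $\omega+1$, then $\mathscr U$ has a point--countable open refinement.
\item[\rm(5)] If $X$ is zero--dimensional and screenable, then $\mathscr U$ has a $\delta\theta$--sequence.
\end{itemize}
\end{theorem}

\begin{proof}
That (1) implies (2) and (3) is Theorem \ref{positive}. Each of (2) and (3) clearly implies both (4) and (5).

(4) {\em implies} (1). Suppose that $\Fr(\kappa)$ holds, and take $J=\{0\}$ in Notation \ref{spaces}. By Lemmas \ref{perfect} and \ref{screen} the mapping $f$ satisfies the hypotheses of (4). By Lemma \ref{bad} the cover $\mathscr G$ has no point--countable open refinement.

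(5) {\em implies} (1). Argue in the same way with $J=\omega$. Lemma \ref{bad} now says that $\mathscr G$ has no $\delta\theta$--sequence.
\end{proof}

\section{Applications}

\subsection{On the invariance problem}

Letting $\kappa$ vary, we obtain the result announced in the introduction.

\begin{corollary}\label{global}
The following statements are equivalent:
\begin{itemize}
\item[\rm(1)] No infinite cardinal has the free subset property.
\item[\rm(2)] The meta--Lindel\"of property is invariant under perfect mappings.
\item[\rm(3)] The meta--Lindel\"of property is invariant under closed surjections with Lindel\"of fibers.
\item[\rm(4)] $\sigma$--metacompactness is invariant under perfect mappings.
\item[\rm(5)] Every perfect image of a Tychonoff screenable space is $\delta\theta$--refinable.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the equivalence of (1), (2), (4) and (5), and (3) trivially implies (2). To derive (3) from (1), apply Theorem \ref{positive}(1) with a cardinal $\kappa$ which is at least the size of the given cover and satisfies $\kappa^{\aleph_0}=\kappa$.
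\end{proof}

\begin{corollary}\label{independence}
\leavevmode
\begin{itemize}
\item[\rm(1)] If $L$ has no $\omega$--Erd\H{o}s cardinal, then the statements of Corollary \ref{global} hold. In particular, they are consistent with ZFC if ZFC is consistent.
\item[\rm(2)] If there is an $\omega$--Erd\H{o}s cardinal, then none of $\sigma$--metacompactness, the meta--Lindel\"of property and $\delta\theta$--refinability is invariant under perfect mappings between zero--dimensional spaces.
\item[\rm(3)] The existence of a meta--Lindel\"of space with a perfect image which is not meta--Lindel\"of is equiconsistent with the existence of an $\omega$--Erd\H{o}s cardinal. The same holds for $\sigma$--metacompactness.
\item[\rm(4)] In ZFC, every open cover of cardinality less than $\aleph_\omega$ of a perfect image of a meta--Lindel\"of space has a point--countable open refinement. The failure of this for some cover of cardinality $\aleph_\omega$ is equiconsistent with the existence of a measurable cardinal.
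\end{itemize}
\end{corollary}

\begin{proof}
(1). Suppose that $\Fr(\kappa)$ holds, and let $\mathfrak A\in L$ be an algebra on $\kappa$ in the sense of $L$. A set is free exactly when its finite subsets are, and freeness of finite sets is absolute. Hence the tree of finite one--to--one sequences with free range belongs to $L$ and has an infinite branch. By the absoluteness of well--foundedness it has an infinite branch in $L$. So $\Fr(\kappa)$ holds in $L$, and by Theorem \ref{dp} there is an $\omega$--Erd\H{o}s cardinal in $L$. For the second assertion use a model of $V=L$ without inaccessible cardinals.

(2). By Theorem \ref{dp} some cardinal has the free subset property. Apply Lemmas \ref{perfect}, \ref{screen} and \ref{bad} with $J=\omega$.

Part (3) follows from (1) and (2), and part (4) from Theorems \ref{main}, \ref{kur} and \ref{koe}.
\end{proof}

\subsection{Compactness--like properties}

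We can now say exactly when the results of \cite{Kou} on minimal and optimal $\mathcal P$--extensions have their standing hypothesis satisfied by the two properties studied here.

\begin{corollary}
Let $\mathcal P$ be either ``regular and meta--Lindel\"of'' or ``regular and $\sigma$--metacompact''. Then $\mathcal P$ is compactness--like if and only if no infinite cardinal has the free subset property.
\end{corollary}

\begin{proof}
By \cite[Example 2.16]{Kou} the property $\mathcal P$ is inherited by clopen subspaces, is inverse invariant under perfect mappings and satisfies (W). It is clearly preserved by finite sums. So $\mathcal P$ is compactness--like exactly when it is invariant under perfect mappings. Perfect images of regular spaces are regular, and the spaces of Notation \ref{spaces} are regular. The result follows from Theorem \ref{main}.
\end{proof}

\subsection{Locally Lindel\"of spaces}

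No counterexample to the invariance of the meta--Lindel\"of property can be locally compact, whatever large cardinals exist. For locally Lindel\"of spaces a single cover does the work of the sequence in Lemma \ref{tower}, and a well--ordering replaces the Artinian algebra.

\begin{theorem}
Every perfect image of a locally Lindel\"of meta--Lindel\"of space is meta--Lindel\"of.
\end{theorem}

\begin{proof}
Let $f:X\rightarrow Y$ be perfect, where $X$ is locally Lindel\"of and meta--Lindel\"of. Each fiber lies in an open set $O$ with Lindel\"of closure, and $f^{-1}[f^{\#}[O]]\subseteq O$. So it suffices to refine an open cover $\{U_\alpha:\alpha<\kappa\}$ of $Y$ in which each $f^{-1}[U_\alpha]$ is contained in a Lindel\"of subspace of $X$.

Let $\{V_\alpha:\alpha<\kappa\}$ be a precise refinement of $\{f^{-1}[U_\alpha]:\alpha<\kappa\}$. Choose countable sets $F_\alpha\subseteq\kappa$ with
\[f^{-1}[U_\alpha]\subseteq\bigcup\{V_\beta:\beta\in F_\alpha\},\]
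and an algebra on $\kappa$ in which $F_\alpha\subseteq\gen{\{\alpha\}}$. Fix a well--ordering $\preceq$ of the countable subsets of $\kappa$, and let $T_\alpha$ be the least one which contains $\gen{\{\alpha\}}$. If $\beta\in F_\alpha$, then $\gen{\{\beta\}}\subseteq\gen{\{\alpha\}}$, and so $T_\beta\preceq T_\alpha$. The open sets
\[O_\alpha=\bigcup\{V_\beta:\alpha\in T_\beta\}\qquad(\alpha<\kappa)\]
form a point--countable family.

Let $y\in Y$. Among the indices $\alpha$ for which $V_\alpha$ meets $f^{-1}(y)$, choose one with $T_\alpha$ least. Then $y\in U_\alpha$. Each $x\in f^{-1}(y)$ lies in some $V_\beta$ with $\beta\in F_\alpha$. For this $\beta$ we have $T_\beta\preceq T_\alpha$, and therefore $T_\beta=T_\alpha$. Since $\alpha\in T_\alpha$, it follows that $x\in O_\alpha$. Thus the sets $U_\alpha\cap f^{\#}[O_\alpha]$ cover $Y$, and they form a point--countable open refinement.
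\end{proof}

\section{Questions}

If some cardinal has the free subset property, then by Theorem \ref{main} both questions below have negative answers without their opening hypothesis. Our arguments do not decide them in the remaining case.

\begin{question}
Suppose that no cardinal has the free subset property. Is every closed image of a meta--Lindel\"of space meta--Lindel\"of, with no restriction on the fibers?
\end{question}

\begin{question}
Suppose that no cardinal has the free subset property. Is $\delta\theta$--refinability invariant under perfect mappings?
\end{question}

\end{document}
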